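\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\pt{\partial_t}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\R{\mathbb{R}}
\def\D{{\mathfrak D}}
\def\HH{{\rm H}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{{\rm dist}_{\H}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Averaging in viscoelasticity]
{Averaging in viscoelasticity with singularly oscillating forces:
a short proof and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
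We study the viscoelastic equation
$$
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\d s+f(u)
=g_0(t)+\eps^{-\rho}g_1(t/\eps),
$$
where $f$ has growth order $p\in[1,3)$. A theorem of Chepyzhov, Conti and Pata
states that, for $\rho<1$, its uniform attractors are bounded independently of $\eps$
and converge to the attractor of the averaged equation.
We give a short proof, based on one differential inequality, when $\rho(p-1)<3-p$.
This is the full statement if $p\leq2$, but only part of it if $2<p<3$.
We also show that the original argument has a gap, and that in the remaining range
the statement is false for the Neumann analogue of the problem, which
neither proof distinguishes from the Dirichlet one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and fix $\rho\in[0,1]$.
For $\eps\in[0,1]$ and $t>\tau$, we are concerned with the equation
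\begin{equation}
\label{BASE}
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\d s+f(u)=g^\eps(t),
\qquad u_{|\partial\Omega}=0,
\end{equation}
driven by the forces
$$
g^\eps(t)=g_0(t)+\eps^{-\rho}g_1(t/\eps)\quad(\eps>0),\qquad g^0(t)=g_0(t).
$$
Here $\kappa$ is a convex decreasing kernel with $\kappa(\infty)=1$,
and $f$ is a dissipative nonlinearity of growth order $p\in[1,3)$.
In terms of $A=-\Delta$, $\mu=-\kappa'$ and the history variable
$\eta^t(s)=u(t)-u(t-s)$ of Dafermos~\cite{DAF}, the equation reads
\begin{equation}
\label{SYS}
\begin{cases}
\partial_{tt}u+Au+\displaystyle\int_0^\infty\mu(s)A\eta(s)\d s+f(u)=g^\eps(t),\\
\pt\eta=-\partial_s\eta+\pt u.
\end{cases}
\end{equation}
This system defines a process on the energy space $\H$, with a uniform global attractor $\A^\eps$.
The main result of Chepyzhov, Conti and Pata \cite[Theorems 8.1 and 9.1]{CCP} asserts that,
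if $g_1$ has a bounded primitive in a suitable sense, then
\begin{equation}
\label{GOAL}
\sup_{\eps\in[0,1]}\|\A^\eps\|_\H<\infty
\qquad\text{and}\qquad
\lim_{\eps\to0}\dist(\A^\eps,\A^0)=0
\end{equation}
for all $p\in[1,3)$ and $\rho\in[0,1)$.

\smallskip
Our purpose is to give a short self-contained proof of \eqref{GOAL}. We obtain it when
\begin{equation}
\label{RANGE}
\rho<1\qquad\text{and}\qquad\rho(p-1)<3-p.
\end{equation}
For $p\leq2$ the second condition follows from the first, so the theorem is recovered in full.
\emph{For $2<p<3$ we fall short of the statement in \cite{CCP}: we do not prove \eqref{GOAL}
when $\frac{3-p}{p-1}\leq\rho<1$.} There we only show that the solutions starting from
any fixed bounded set end up close to $\A^0$ when $\eps$ is small.

The argument of \cite{CCP} does not establish that case either.
It uses a Gronwall-type bound with a linear dependence on the force which is false for $p>1$.
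Moreover, both that argument and ours apply equally to $A=I-\Delta$ with the Neumann
condition, and for this operator we construct a counterexample to \eqref{GOAL} for every
$(p,\rho)$ in the missing range. Thus \eqref{RANGE} is optimal for proofs that
do not exploit the Dirichlet condition. We do not know whether \eqref{GOAL} holds for the Dirichlet
problem outside \eqref{RANGE}.

\smallskip
The proof in \cite{CCP} builds on the treatment of the damped wave equation in \cite{CPV}.
It combines a Gronwall lemma with a parameter \cite{PatG} (see also \cite{GPZ}),
an auxiliary linear problem in higher-order spaces, the description of $\A^\eps$ through hulls
and complete trajectories, and a recursion on the size of $\A^\eps$.
We replace these with two steps. First, we subtract the primitive of the oscillating force
from the velocity, which turns that force into a term of size $\eps^{1-\rho}$.
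Second, we add a multiplier functional to a power of the energy, rather than to the energy itself.
The result is one scalar inequality, which gives both the absorbing sets and the uniform bound.

Neither device is new in itself. Subtracting a primitive is customary for equations with
additive noise or measure data (cf.\ \cite{SZ}), and functionals involving powers of
the energy are classical for nonlinear damping (see \cite{HZ}).
Our multiplier is a variant of those in \cite{GMPZ,PAT}, and the final comparison
with the averaged equation follows the pattern of \cite{CCP,CPV}.

\subsection*{Plan of the paper}
Notation and hypotheses are collected in \S\ref{SNot} and \S\ref{SGen}, and
the change of variable is made in \S\ref{SDyn}. The basic inequality is proved in \S\ref{SDis}.
From it we deduce the existence of the attractors (\S\ref{SUni}), their uniform
boundedness (\S\ref{SBdd}) and their convergence (\S\ref{SCon}).
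The last \S\ref{SLim}, which is not needed for the proof, contains the discussion of the gap
and the counterexample.

\section{Notation}
\label{SNot}

\noindent
Positive constants $c,C$ may change from line to line. They may depend on
$\Omega,f,\mu,\rho,g_0,g_1$, but not on $\eps$, $\tau$ or the initial data.
We write $X\asymp Y$ if $cX\leq Y\leq CX$.

Let $\HH=L^2(\Omega)$, with inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and
let $A$ be the Dirichlet Laplacian, with first eigenvalue $\lambda_1>0$.
The space $\HH^\sigma=\D(A^{\sigma/2})$ has inner product $\la\cdot,\cdot\ra_\sigma$
and norm $\|\cdot\|_\sigma$. We set
$$
\M=L^2_\mu(\R^+;\HH^1),\qquad\H=\HH^1\times\HH\times\M,
$$
and $\dist$ is the Hausdorff semidistance in $\H$. For $U=(u,v,\eta)\in\H$ and $\B\subset\H$, let
$$
\Phi(U)=1+\|U\|_\H^2+\|u\|_{L^{p+1}}^{p+1},\qquad\Phi(\B)=\sup_{U\in\B}\Phi(U).
$$
Since $\HH^1\subset L^{p+1}(\Omega)$, a set $\B$ is bounded if and only if $\Phi(\B)<\infty$.
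Finally,
$$
q=\frac p{p+1}\in\Big[\frac12,\frac34\Big),\qquad
\theta=2-2q=\frac2{p+1}\in\Big(\frac12,1\Big].
$$

\section{General Assumptions}
\label{SGen}

\subsection{The nonlinearity}
We take $f\in C^1(\R)$ with $f(0)=0$ and, for some $p\in[1,3)$,
$$
|f'(u)|\leq C(1+|u|^{p-1}),\qquad f(u)u\geq c|u|^{p+1}-C.
$$
If $p=1$, the second condition may be relaxed to $\liminf_{|u|\to\infty}f(u)/u>-\lambda_1$.
Let $\F(u)=\int_\Omega\int_0^{u(x)}f(y)\d y\,\d x$. In either case, for $C_0$ large,
\begin{equation}
\label{F1}
\tfrac12\|u\|_1^2+\F(u)+C_0\asymp1+\|u\|_1^2+\|u\|_{L^{p+1}}^{p+1}
\asymp\|u\|_1^2+\la f(u),u\ra+C_0.
\end{equation}
The H\"older inequality gives
\begin{align}
\label{F2}
|\la f(u),v\ra|&\leq C\big(1+\|u\|_{L^{p+1}}^p\big)\|v\|_1,\\
\notag
\|f(u)-f(v)\|&\leq C\big(1+\|u\|_{L^{2p}}+\|v\|_{L^{2p}}\big)^{p-1}\|u-v\|_{L^{2p}}.
\end{align}
The embedding $\HH^1\subset L^{2p}(\Omega)$ is compact. Hence $f:\HH^1\to\HH$ is Lipschitz
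on bounded sets, and maps them to precompact sets.

\subsection{The external force}
Throughout, $g_0$ and $g_1$ are translation compact, that is, their time translates form precompact
subsets of $L^2_{\rm loc}(\R;\HH)$. The same is then true of each $g^\eps$, and
$\sup_t\int_t^{t+1}\|g_\imath(y)\|^2\d y<\infty$ for $\imath=0,1$.
For the averaging results we also require that $G_1(t,\tau)=\int_\tau^tg_1(y)\d y$ satisfy
\begin{equation}
\label{G}
\sup_{t\geq\tau,\,\tau\in\R}\Big\{\|G_1(t,\tau)\|^2+\int_t^{t+1}\|G_1(y,\tau)\|_1^2\d y\Big\}<\infty.
\end{equation}
This is the hypothesis of \cite{CCP} if $p\leq2$, and is weaker than it if $p>2$.

\subsection{The memory kernel}
The function $\mu\not\equiv0$ is nonnegative, summable and locally absolutely continuous on
$\R^+=(0,\infty)$, and $\mu'+\delta\mu\leq0$ almost everywhere for some $\delta>0$.
It may be unbounded near zero.

\section{The Dynamical Processes}
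\label{SDyn}

\subsection{Well-posedness}
We recall some standard facts (see \cite{GP,PAT}). The operator
$$
{\mathbb A}(u,v,\eta)=\Big(v,\,-A\Big[u+\int_0^\infty\mu(s)\eta(s)\d s\Big],\,v-\partial_s\eta\Big)
$$
is defined for those $(u,v,\eta)\in\H$ such that $v\in\HH^1$, the square bracket lies in $\HH^2$,
$\partial_s\eta\in\M$ and $\eta(0)=0$. It generates a contraction semigroup $S(t)$ on $\H$, and
$\la{\mathbb A}U,U\ra_\H\leq-\frac\delta2\|\eta\|_\M^2$ on its domain.
By approximation with classical solutions, a mild solution $Z=(u,z,\eta)$ of
$Z'={\mathbb A}Z+F$, with $F$ locally summable in $\H$, satisfies the equation weakly, and
\begin{equation}
\label{LIN}
\frac12\ddt\|Z\|_\H^2+\frac\delta2\|\eta\|_\M^2\leq\la F,Z\ra_\H.
\end{equation}
Differential inequalities are meant in the integrated sense. The functions being
differentiated are continuous and locally of bounded variation, so the chain rule applies.

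In the unknown $U=(u,\pt u,\eta)$, system \eqref{SYS} is
$$
U'={\mathbb A}U+(0,g^\eps-f(u),0).
$$
For every $\tau\in\R$ and $U_\tau\in\H$, it has a unique mild solution
$U\in C([\tau,\infty),\H)$ with $U(\tau)=U_\tau$. We write $U(t)=S_\eps(t,\tau)U_\tau$.

\subsection{Shifting the velocity}
On $[\tau,\infty)$ we split the force as $g^\eps=h+\pt K$ in one of two ways:
\begin{itemize}
\item[(a)] $h=g^\eps$ and $K=0$;
\smallskip
\item[(b)] $h=g_0$ and $K(t)=\eps^{1-\rho}G_1(t/\eps,\tau/\eps)$, provided $\eps>0$ and \eqref{G} holds.
\end{itemize}
For $\varphi\geq0$ and $\eps\in(0,1]$, the integral $\int_t^{t+1}\varphi(y/\eps)\d y$ is at most twice the
supremum of the integrals of $\varphi$ over unit intervals. Hence, for $t\geq\tau$,
\begin{align}
\label{Sa}
\int_t^{t+1}\|h(y)\|\d y&\leq C\eps^{-\rho}\quad\text{in case (a)},\\
\label{Sb}
\|K(t)\|+\int_t^{t+1}\|K(y)\|_1\d y&\leq C\eps^{1-\rho}\quad\text{in case (b)}.
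\end{align}
Here and below, powers of $\eps$ are read as $1$ when $\eps=0$.

The function $N=(0,K,0)$ is locally absolutely continuous in $\H$. For almost every $t$ it lies in the domain
of ${\mathbb A}$, and ${\mathbb A}N=(K,0,K)$ is locally summable in $\H$; the last entry
is constant in $s$. Therefore
$$
Z=U-N=(u,z,\eta),\qquad z=\pt u-K,
$$
is a mild solution of
\begin{equation}
\label{Z}
Z'={\mathbb A}Z+(K,\,h-f(u),\,K),\qquad Z(\tau)=U_\tau.
\end{equation}
Since $\|K\|\leq C$, we have $\Phi(Z)\asymp\Phi(U)$.

\section{Dissipativity}
\label{SDis}

\subsection{The basic inequality}
The next result holds for both splittings.

\begin{proposition}
\label{MAIN}
There are constants $\gamma\in(0,\frac16]$ and $C_1>0$ such that, for every solution $U$,
some continuous function $Y\geq1$ with $Y\asymp\Phi(U)$ satisfies
\begin{equation}
\label{Y}
\ddt Y+6\gamma Y^\theta\leq C_1(1+\|h\|)Y^{1/2}+C_1\|K\|_1Y^q.
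\end{equation}
\end{proposition}

\begin{proof}
By \eqref{F1}, we can fix $C_0$ so that
$$
E=\tfrac12\|Z\|_\H^2+\F(u)+C_0
$$
satisfies $E\geq2$ and $E\asymp\Phi(U)$. In view of \eqref{F2},
$$
\|Z\|_\H\leq CE^{1/2}\leq CE^q,\qquad|\la f(u),v\ra|\leq CE^q\|v\|_1.
$$
Set $W=(1+\|h\|)E^{1/2}+\|K\|_1E^q$. We apply \eqref{LIN} to \eqref{Z} and add
$\ddt\F(u)=\la f(u),z+K\ra$. This gives
\begin{equation}
\label{E}
\ddt E+\frac\delta2\|\eta\|_\M^2\leq\la h,z\ra+\la K,u\ra_1+\la K,\eta\ra_\M+\la f(u),K\ra\leq CW.
\end{equation}

Next, choose $k\in C_c^\infty(\R^+)$ with $\int_0^\infty k(s)\d s=2$, supported in an interval where
$\mu$ is bounded away from zero. The functions
$$
m=\int_0^\infty k(s)\eta(s)\d s,\qquad
\tilde m=\int_0^\infty k'(s)\eta(s)\d s,\qquad
n=\int_0^\infty\mu(s)\eta(s)\d s
$$
have $\HH^1$-norms at most $C\|\eta\|_\M$. From \eqref{Z} we get $\pt m=2\pt u+\tilde m$, and so
$$
\pt(u-m)=-z-K-\tilde m,\qquad\pt z=-A(u+n)+h-f(u).
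$$
Thus the functional $L=\la z,u-m\ra$ satisfies $|L|\leq C\|Z\|_\H^2$ and
\begin{align}
\label{Lid}
&\ddt L+\|z\|^2+\|u\|_1^2+\la f(u),u\ra\\
\notag
&\quad=\la u,m\ra_1-\la n,u-m\ra_1-\la z,\tilde m\ra+\la f(u),m\ra+\la h,u-m\ra-\la z,K\ra.
\end{align}
On the right, the first four terms are bounded by $CE^q\|\eta\|_\M$, and the last two by $CW$.
Adding $\|\eta\|_\M^2+C_0$ to both sides and using \eqref{F1}, we find
$\ddt L+cE\leq CE^q\|\eta\|_\M+CW$. By the Young inequality,
\begin{equation}
\label{L}
\ddt L+cE\leq CE^{2q-1}\|\eta\|_\M^2+CW.
\end{equation}

The factor $E^{2q-1}$ is the one that appears on differentiating $E^{2q}$. We therefore set
$$
\Psi=E^{2q}+\nu L,
$$
with a small constant $\nu>0$. As $2q\geq1$, we can fix $\nu$ so that
$\frac12E^{2q}\leq\Psi\leq2E^{2q}$, and so that the dissipation in \eqref{E} absorbs the
$\eta$-term of \eqref{L}. Then
$$
\ddt\Psi+cE\leq CE^{2q-1}W.
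$$
The function $Y=\Psi^{1/(2q)}$ satisfies $Y\geq1$ and $Y\asymp E$.
Multiplying the last inequality by $\frac1{2q}Y^{1-2q}$, we obtain \eqref{Y}.
\end{proof}

\begin{remark}
If $f$, $h$ and $K$ vanish, \eqref{Lid} gives $\ddt L+\frac12\|Z\|_\H^2\leq C\|\eta\|_\M^2$.
Together with \eqref{LIN}, this shows that $\|Z\|_\H^2+\nu L$ decays exponentially for small $\nu$.
We recover the known fact \cite{PAT} that, for some $\omega>0$,
\begin{equation}
\label{EXP}
\|S(t)\|_{{\mathcal L}(\H)}\leq C\e^{-2\omega t}.
\end{equation}
\end{remark}

\subsection{Admissible levels}
Let
$$
a=C_1\sup_{t\geq\tau}\int_t^{t+1}(1+\|h(y)\|)\d y,\qquad
b=C_1\sup_{t\geq\tau}\int_t^{t+1}\|K(y)\|_1\d y.
$$
We call a level $r\geq1$ \emph{admissible} if $ar^{1/2}+br^q\leq\gamma r^\theta$, that is,
\begin{equation}
\label{ADM}
a\,r^{-\frac{3-p}{2(p+1)}}+b\,r^{\frac{p-2}{p+1}}\leq\gamma.
\end{equation}

\begin{lemma}
\label{LEV}
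Suppose that every $r\in[r_0,r_1]$ is admissible and that $Y(\tau)\leq r_1$. Then
$Y(t)\leq2r_1$ for $t\geq\tau$, and $Y(t)\leq2r_0$ for $t\geq\tau+1+r_1/\gamma$.
\end{lemma}

\begin{proof}
Let $r$ be admissible and $Y(t)\leq r$. On any subinterval of $[t,t+1]$ where $Y\leq2r$,
the right-hand side of \eqref{Y} has integral at most $2\gamma r^\theta\leq r/3$.
Hence $Y$ does not reach $2r$ on $[t,t+1]$.
If $Y\geq r/2$ on this whole interval, then
$$
Y(t+1)\leq r-3\gamma r^\theta+2\gamma r^\theta\leq r-\gamma.
$$
Otherwise, $Y(t+1)\leq r/2+r/3\leq r-\gamma$. By induction,
$Y(\tau+j)\leq\max\{r_0,r_1-j\gamma\}$ for all integers $j\geq0$, and both claims follow.
\end{proof}

\subsection{Absorbing sets}
A set is \emph{uniformly absorbing} if, for each bounded $\B\subset\H$, it contains
$S_\eps(t,\tau)\B$ as soon as $t-\tau$ exceeds a time depending only on $\B$ and $\eps$. Put
$$
R_\eps=\eps^{-2\rho(p+1)/(3-p)}.
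$$

\begin{theorem}
\label{ABS}
For every $\eps\in[0,1]$ and $t\geq\tau$, we have $\Phi(U(t))\leq C(R_\eps+\Phi(U_\tau))$.
Moreover, for a suitable $C$, the closed set
$$
\B^\eps=\{U\in\H:\,\Phi(U)\leq CR_\eps\}
$$
is uniformly absorbing.
\end{theorem}

\begin{proof}
With splitting (a), we have $b=0$ and, by \eqref{Sa}, $a\leq C\eps^{-\rho}$. So all levels
$r\geq r_0=CR_\eps$ are admissible. Apply Lemma~\ref{LEV} with $r_1=r_0+C\Phi(U_\tau)$.
\end{proof}

\section{Uniform Global Attractors}
\label{SUni}

\begin{definition}
A set ${\mathcal K}\subset\H$ is \emph{uniformly attracting} if
$$
\lim_{T\to\infty}\,\sup_{\tau\in\R}\,\dist\big(S_\eps(\tau+T,\tau)\B,{\mathcal K}\big)=0
$$
for every bounded $\B\subset\H$. The \emph{uniform global attractor} $\A^\eps$ is the
smallest compact set with this property.
\end{definition}

If some compact set is uniformly attracting, then $\A^\eps$ exists and lies in every
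closed uniformly attracting set \cite{CV}. Indeed, each sequence $S_\eps(t_j,\tau_j)U_j$ with $U_j$ bounded
and $t_j-\tau_j\to\infty$ then has a convergent subsequence, and $\A^\eps$ is the closure of the set of all
limits so obtained.

\begin{theorem}
\label{EXI}
For all $p\in[1,3)$, $\rho\in[0,1]$ and $\eps\in[0,1]$, the attractor $\A^\eps$ exists,
and $\A^\eps\subset\B^\eps$.
\end{theorem}

\begin{proof}
By \eqref{EXP} and the translation compactness of $g^\eps$, the function
$$
V(t)=\int_0^\infty S(s)(0,g^\eps(t-s),0)\d s
$$
has precompact range in $\H$. The set ${\mathcal N}=\{(0,-f(u),0):\,(u,v,\eta)\in\B^\eps\}$ is precompact.
By \eqref{EXP} and strong continuity, so is $\bigcup_{s\geq0}\e^{\omega s}S(s){\mathcal N}$.
The closed convex hull ${\mathcal C}$ of the latter set is compact and contains $0$.
If a solution remains in $\B^\eps$ from time $\tau$ on, the Duhamel formula yields
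\begin{align*}
U(t)-S(t-\tau)\big[U(\tau)-V(\tau)\big]
&=V(t)+\int_0^{t-\tau}S(s)\big(0,-f(u(t-s)),0\big)\d s\\
&\in\overline{V(\R)}+\omega^{-1}{\mathcal C}.
\end{align*}
By \eqref{EXP} and Theorem~\ref{ABS}, this compact set is uniformly attracting.
\end{proof}

\section{Uniform Boundedness of the Global Attractors}
\label{SBdd}

\noindent
From now on \eqref{G} is assumed. Let $\sigma=\max\{0,\frac{p-2}{p+1}\}$.
We say that a family of bounded sets $\B_\eps\subset\H$ is \emph{moderate} if
$$
\lim_{\eps\to0}\eps^{1-\rho}\,\Phi(\B_\eps)^\sigma=0.
$$
A family independent of $\eps$ is moderate whenever $\rho<1$.
Under \eqref{RANGE}, the absorbing sets $\B^\eps$ are moderate too. This is clear for $p\leq2$,
while for $p>2$
$$
\eps^{1-\rho}R_\eps^\sigma=\eps^{1-\rho-\frac{2\rho(p-2)}{3-p}}=\eps^{1-\frac{\rho(p-1)}{3-p}}.
$$
This is the only place where the second condition in \eqref{RANGE} is used.

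\begin{proposition}
\label{STAR}
There is a closed bounded set $\B_\star\subset\H$ with the following property. For every moderate family $\B_\eps$
and all sufficiently small $\eps>0$, there is $t_\eps>0$ such that
$$
S_\eps(t,\tau)\B_\eps\subset\B_\star\qquad\text{whenever }t-\tau\geq t_\eps.
$$
\end{proposition}

\begin{proof}
With splitting (b), we have $a\leq C$ and, by \eqref{Sb}, $b\leq C\eps^{1-\rho}$.
Fix $r_0\geq1$, independent of $\eps$, such that the first term in \eqref{ADM} is at most $\gamma/2$
for $r\geq r_0$. Let $r_1=r_0+C\Phi(\B_\eps)$. For $r\in[r_0,r_1]$, the second term is at most
$C\eps^{1-\rho}r_1^\sigma$, which is below $\gamma/2$ for small $\eps$.
Lemma~\ref{LEV} gives the claim with $\B_\star=\{\Phi\leq Cr_0\}$.
\end{proof}

\begin{theorem}
\label{BDD}
If \eqref{G} and \eqref{RANGE} hold, then $\sup_{\eps\in[0,1]}\|\A^\eps\|_\H<\infty$.
\end{theorem}

\begin{proof}
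Apply Proposition~\ref{STAR} to the family $\B^\eps$. For $\eps$ in some interval $(0,\eps_0]$,
the set $\B_\star$ is uniformly absorbing, and so contains $\A^\eps$.
For the other values of $\eps$, use $\A^\eps\subset\B^\eps$ and $R_\eps\leq R_{\eps_0}$.
\end{proof}

\begin{remark}
If $p<2$, the conclusion also holds for $\rho=1$; in \cite{CCP} this is stated for $p=1$.
Indeed, with splitting (b), both $a$ and $b$ are bounded and both exponents in \eqref{ADM} are negative.
Hence all levels above a fixed $r_0$ are admissible, for every $\eps\in(0,1]$.
\end{remark}

\section{Convergence of the Global Attractors}
\label{SCon}

\begin{theorem}
\label{CON}
If \eqref{G} and \eqref{RANGE} hold, then $\lim_{\eps\to0}\dist(\A^\eps,\A^0)=0$.
\end{theorem}

We derive the theorem from a statement which is valid for all $p\in[1,3)$ and $\rho\in[0,1)$,
and which applies in particular to any fixed bounded set of initial data.

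\begin{proposition}
\label{LOC}
For every moderate family $\B_\eps$,
$$
\lim_{\eps\to0}\,\limsup_{t-\tau\to\infty}\,\dist\big(S_\eps(t,\tau)\B_\eps,\A^0\big)=0.
$$
\end{proposition}

\begin{proof}
Fix $T>0$, and let $\eps$ be small. Take a solution $U$ with $U(\tau)\in\B_\eps$, and a time $t$
such that $t_0:=t-T\geq\tau+t_\eps$. By Proposition~\ref{STAR}, $U(y)\in\B_\star$ for $y\geq t_0$.
By Theorem~\ref{ABS}, the solution $U_0(y)=S_0(y,t_0)U(t_0)$ of the averaged equation
satisfies $\|U_0(y)\|_\H\leq C$.

Let $Z$ be given by splitting (b) with initial time $t_0$. Then $X=Z-U_0$ solves
$$
X'={\mathbb A}X+(K,\,f(u_0)-f(u),\,K),\qquad X(t_0)=0,
$$
where $u_0$ is the first component of $U_0$, and $\|f(u_0)-f(u)\|\leq C\|X\|_\H$.
The Duhamel formula and \eqref{Sb} give
$$
\|X(y)\|_\H\leq C(1+T)\eps^{1-\rho}+C\int_{t_0}^y\|X(s)\|_\H\d s,\qquad y\in[t_0,t].
$$
By the Gronwall lemma and \eqref{Sb} again, $\|U(t)-U_0(t)\|_\H\leq C\e^{CT}\eps^{1-\rho}$. Hence
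$$
\dist\big(U(t),\A^0\big)\leq C\e^{CT}\eps^{1-\rho}
+\sup_{s\in\R}\dist\big(S_0(s+T,s)\B_\star,\A^0\big).
$$
The last term tends to zero as $T\to\infty$. We choose first $T$ large and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CON}]
Apply Proposition~\ref{LOC} to the family $\B^\eps$. Given $\nu>0$, the closed $\nu$-neighborhood
of $\A^0$ is uniformly absorbing for $S_\eps(t,\tau)$ when $\eps$ is small. It therefore contains $\A^\eps$.
\end{proof}

\section{The Remaining Range}
\label{SLim}

\subsection{The gap in the earlier argument}
We refer to the arXiv version of \cite{CCP}, the only one we have examined.
Lemma 5.4 there concerns functions satisfying, for all small $\nu>0$,
$$
\ddt\Lambda_\nu+\nu\Lambda_\nu\leq c\nu^2\Lambda_\nu^\beta+\frac{g(t)}\nu,\qquad1\leq\beta<\tfrac32.
$$
It gives the asymptotic bound $CM+C$, where $M=\sup_t\int_t^{t+1}|g(y)|\d y$.
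In Theorem 5.1 and in Step IV of Lemma 8.2 of that paper, it is applied with $\beta=\frac{2p}{p+1}$,
with $M$ growing like a negative power of $\eps$, and with $C$ independent of $\eps$.

For $\beta>1$, however, $C$ cannot be independent of $M$. Take $c=1$, $g\equiv M$ and
$$
\Lambda_\nu\equiv\Lambda=M^{1/(3-2\beta)}.
$$
The inequality holds for every $\nu>0$, since $\nu\Lambda\leq\nu^2\Lambda^\beta$ if $\nu\geq\Lambda^{1-\beta}$,
and $\nu\Lambda\leq M/\nu$ otherwise. The exponent $\frac1{3-2\beta}=\frac{p+1}{3-p}$ exceeds $1$,
and is the one appearing in our $R_\eps$. The existence of an absorbing set for fixed $\eps$ is not affected,
but the recursion in \cite[\S8]{CCP} depends on the linear bound.

\subsection{A resonant example}
Our proofs use only that $A$ is selfadjoint and strictly positive, together with the Sobolev
embeddings of the spaces $\HH^\sigma$. The same is true of the argument in \cite{CCP}.
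In particular, \S\S\ref{SNot}--\ref{SCon} apply without change to
$A=I-\Delta$ with the Neumann condition. For this operator, the classical resonance
of a forced anharmonic oscillator shows that \eqref{RANGE} cannot be improved.

\begin{proposition}
Let $2<p<3$ and $\rho_\star:=\frac{3-p}{p-1}\leq\rho<1$. Consider \eqref{SYS} with the Neumann operator
$A=I-\Delta$ and
$$
\mu(s)=\tfrac12\e^{-s},\qquad f(u)=|u|^{p-1}u-\tfrac32u,\qquad g_0=0.
$$
There is a translation compact $g_1$, with $G_1$ bounded in every $\HH^\sigma$, such that
$$
\|\A^\eps\|_\H\geq c\,\eps^{-2/(p-1)}\qquad\text{for }\eps=1,\tfrac12,\tfrac13,\dots
$$
In particular, both assertions in \eqref{GOAL} fail.
\end{proposition}

\begin{proof}
On functions independent of $x$, the operator $A$ is the identity and the equation becomes
\begin{equation}
\label{ODE}
u''+|u|^{p-1}u-\frac12\int_0^\infty\e^{-s}u(t-s)\d s=g^\eps(t).
\end{equation}
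Let $y$ solve $y''+|y|^{p-1}y=0$ with $y(0)=1$ and $y'(0)=0$. Then $|y|\leq1$, and $y$ is periodic
with zero mean. Call its period $\Pi$. The function $u_\eps(t)=\eps^{-2/(p-1)}y(t/\eps)$
solves \eqref{ODE} with right-hand side $\eps^{-\rho}y_\eps(t/\eps)$, where
$$
y_\eps(t)=-\frac12\,\eps^{\rho-\rho_\star}\int_0^\infty\e^{-\eps s}y(t-s)\d s.
$$
Each $y_\eps$ is $\Pi$-periodic with zero mean. Since $|\eps y_\eps|\leq\frac12$ and
$y_\eps'=-\eps y_\eps-\frac12\eps^{\rho-\rho_\star}y$, we have $|y_\eps'|\leq1$, and hence $|y_\eps|\leq\Pi$.

Divide $[0,\infty)$ into consecutive intervals $J_1,J_2,\dots$, with $J_i$ of length $i\Pi$.
Choose a sequence $\eps_i$ taking each of the values $1,\frac12,\frac13,\dots$ infinitely often.
Define $g_1=y_{\eps_i}$ on $J_i$, and $g_1=0$ for $t<0$.
Then $g_1$ is bounded and has uniformly bounded variation on unit intervals, so it is translation
compact by Helly's theorem. Its integral between consecutive multiples of $\Pi$ vanishes, so $G_1$ is bounded.
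As $G_1$ is independent of $x$, the bound holds in every $\HH^\sigma$.

Fix $\eps\in\{1,\frac12,\frac13,\dots\}$. The function
$$
U_\eps(t)=\big(u_\eps(t),\,u_\eps'(t),\,u_\eps(t)-u_\eps(t-\cdot)\big)
$$
has period $\eps\Pi$, and solves \eqref{SYS} on each interval $\eps J_i$ with $\eps_i=\eps$.
The endpoints $\tau_i<t_i$ of such an interval are multiples of $\eps\Pi$, so
$$
S_\eps(t_i,\tau_i)U_\eps(0)=U_\eps(0).
$$
Since $t_i-\tau_i\to\infty$ along these indices, $U_\eps(0)\in\A^\eps$. Finally,
$\|U_\eps(0)\|_\H\geq|\Omega|^{1/2}\eps^{-2/(p-1)}$.
\end{proof}

The example is not a counterexample for \eqref{BASE}, because nonzero functions independent of $x$ violate
the Dirichlet condition. It shows that a proof of \eqref{GOAL} for $2<p<3$ and $\rho_\star\leq\rho<1$,
if there is one, must use that condition in an essential way.

\begin{thebibliography}{99}

\bibitem{CCP}
V.V. Chepyzhov, M. Conti and V. Pata,
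{\it Averaging of equations of viscoelasticity with singularly oscillating external forces},
J. Math. Pures Appl. {\bf 108} (2017), 841--868; arXiv:1607.02732.

\bibitem{CPV}
V.V. Chepyzhov, V. Pata and M.I. Vishik,
{\it Averaging of nonautonomous damped wave equations with singularly oscillating external forces},
J. Math. Pures Appl. {\bf 90} (2008), 469--491.

\bibitem{CV}
V.V. Chepyzhov and M.I. Vishik,
{\it Attractors for equations of mathematical physics},
Amer. Math. Soc., Providence, 2002.

\bibitem{DAF}
C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{GMPZ}
S. Gatti, A. Miranville, V. Pata and S. Zelik,
{\it Attractors for semi-linear equations of viscoelasticity with very low dissipation},
Rocky Mountain J. Math. {\bf 38} (2008), 1117--1138.

\bibitem{GPZ}
S. Gatti, V. Pata and S. Zelik,
{\it A Gronwall-type lemma with parameter and dissipative estimates for PDEs},
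Nonlinear Anal. {\bf 70} (2009), 2337--2343.

\bibitem{GP}
M. Grasselli and V. Pata,
{\it Uniform attractors of nonautonomous dynamical systems with memory},
in ``Evolution equations, semigroups and functional analysis'',
Birkh\"auser, Basel, 2002, 155--178.

\bibitem{HZ}
A. Haraux and E. Zuazua,
{\it Decay estimates for some semilinear damped hyperbolic problems},
Arch. Rational Mech. Anal. {\bf 100} (1988), 191--206.

\bibitem{PAT}
V. Pata,
{\it Stability and exponential stability in linear viscoelasticity},
Milan J. Math. {\bf 77} (2009), 333--360.

\bibitem{PatG}
V. Pata,
{\it Uniform estimates of Gronwall type},
J. Math. Anal. Appl. {\bf 373} (2011), 264--270.

\bibitem{SZ}
A. Savostianov and S. Zelik,
{\it Uniform attractors for measure-driven quintic wave equation with periodic boundary conditions},
arXiv:1810.03149.

\end{thebibliography}

\end{document}
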